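\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{Cor}[THM]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The stochastic strong half-space problem]{The strong half-space problem for stochastically complete minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
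Neel showed that a non-flat recurrent minimal surface in $\bR^3$ is at distance zero from every stochastically complete minimal surface, leaving open whether the two must intersect. We show that they need not. In fact, each side of every properly embedded minimal surface contains a complete, stochastically complete minimal disc. We also show that self-crossings rule out such examples. Thus a minimal surface which is properly immersed, or complete with bounded curvature, meets every stochastically complete minimal surface if and only if it crosses itself. Similarly, a smooth mean convex domain contains a stochastically complete minimal surface if and only if its boundary is minimal. The examples come from the Riemann-Hilbert method, and the obstructions come from Ito's rule and barrier arguments.
\end{abstract}

\maketitle

\section{Introduction}

We study when a minimal surface in $\bR^3$ can be avoided by a second minimal surface on which Brownian motion does not explode. Surfaces are immersed, connected, and without boundary, unless we say otherwise. A surface is \emph{stochastically complete} if its Brownian motion has infinite lifetime. A minimal surface has this property if it is properly immersed, if it is recurrent, or if it is complete with bounded curvature. (See \cite{Grigoryan} for background.)

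A strong half-space theorem asserts that two minimal surfaces from given classes intersect unless they lie in parallel planes. Hoffman and Meeks \cite{HM} proved such a theorem for two properly immersed surfaces. Rosenberg \cite{Rosenberg} and Bessa, Jorge, and Oliveira-Filho \cite{BJO} proved one for two complete surfaces of bounded curvature, building on the half-space theorem of Xavier \cite{Xavier}. Bessa, Jorge, and Pessoa \cite{BJP} and Forstneri\v{c} \cite{Forstneric} gave versions in which one surface is recurrent and the other is complete with bounded curvature.

Neel \cite[Theorem 8]{NeelJFA} went further by asking only for stochastic completeness of one of the surfaces. He proved that if $M$ is non-flat, and either recurrent or stochastically complete with bounded curvature, then $\dist(M,N)=0$ for every stochastically complete minimal surface $N$. As he points out, this stops short of showing that $M$ and $N$ intersect. The later results just mentioned do not decide the matter, since they impose more than stochastic completeness on both surfaces.

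Our first main result, Theorem \ref{THM:Exist}, is a criterion for an open set to contain a stochastically complete minimal surface. It has the following consequence.

\begin{Cor}\label{Cor:Side}
Let $M$ be a non-empty, properly embedded minimal surface in $\bR^3$, not necessarily connected. Let $W$ be a component of $\bR^3\setminus M$, and let $\eps>0$. Then there is a complete, stochastically complete, conformal minimal immersion of the unit disc into
\[
\{p\in W : \dist(p,M)<\eps\}.
\]
\end{Cor}

The catenoid is non-flat, recurrent, properly embedded, and of bounded curvature. So the intersection statement is false under either of Neel's hypotheses, even when $N$ is also required to be geodesically complete.

Our second main result, Theorem \ref{THM:Closure}, describes how such examples must look. Say that a minimal surface \emph{crosses itself} if two of its local sheets pass through a common point and define different germs of surfaces there. If $M$ is non-flat and belongs to one of the three classes in the first paragraph, then a stochastically complete minimal surface which avoids $M$ must accumulate at every point of $M$. This is impossible at a point where $M$ crosses itself. Together with Corollary \ref{Cor:Side}, this gives

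\begin{Cor}\label{Cor:Cross}
Let $M$ be a minimal surface in $\bR^3$.
\begin{enumerate}
\item Suppose $M$ is properly immersed, or complete with bounded curvature. Then $M$ meets every stochastically complete minimal surface if and only if $M$ crosses itself.
\item Suppose $M$ is recurrent and crosses itself. Then $M$ meets every stochastically complete minimal surface.
\end{enumerate}
\end{Cor}

For example, Enneper's surface meets every stochastically complete minimal surface, while the catenoid, the helicoid, and Costa's surface do not. We make no claim about the converse of the second part when $M$ is not covered by the first. The same ideas determine which mean convex domains contain such a surface.

\begin{Cor}\label{Cor:Domain}
Let $\Omega\subset\bR^3$ be a connected open set with smooth, non-empty boundary, whose mean curvature vector nowhere points out of $\Omega$. Then $\Omega$ contains a stochastically complete minimal surface if and only if $\partial\Omega$ is minimal.
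\end{Cor}

No bound on the curvature of $\partial\Omega$ is assumed here.

The idea behind Corollary \ref{Cor:Side} is simple. A particle near $M$ can diffuse for a short time on a translate of a small piece of $M$, and then pass to a new translate. The pieces need not shrink as the particle approaches $M$, so the resulting martingale lives forever and never reaches $M$. We imitate this martingale by Brownian motion on a single minimal disc. For this we use the Riemann-Hilbert method for minimal surfaces, due to Alarc\'on and Forstneri\v{c} \cite{AF} and to Alarc\'on, Drinovec Drnov\v{s}ek, Forstneri\v{c}, and L\'opez \cite{ADFL}. The imitation of martingales by discs appears in the work of Bu and Schachermayer \cite{BS} in the holomorphic setting, and related disc constructions for minimal hulls are in \cite{DF}.

For the obstructions, we use that the closure of a stochastically complete minimal surface is a $(2,0)$ set in the sense of White \cite{White}. Maximum principles and half-space theorems for such sets go back to that paper, and we prove the versions we need. The inequality for the distance function in Lemma \ref{Lem:Distance} adapts one of Colding and Minicozzi \cite{CM} to these sets.

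\section{Definitions and preliminary results}

\subsection{Brownian motion on a minimal surface}\label{Sect:BM}

Let $X:N\to\bR^3$ be a minimal immersion. We write $X_t$ for the image of Brownian motion on $N$, and $\zeta$ for its lifetime. Then $X_t$ is a rank-$2$ martingale in the sense of \cite{NeelRank}. That is, it is a local martingale whose infinitesimal covariance is the orthogonal projection onto a plane $\Lambda_t$, here the tangent plane. As in \cite{NeelRank}, we use Ito's rule with estimates that hold for every plane. For a smooth function $f$ on $\bR^3$, the drift of $f(X_t)$ is
\begin{equation}\label{Eqn:Drift}
\tfrac12\tr_{\Lambda_t}\Hess f\;\geq\;\tfrac12\tr_2\Hess f ,
\end{equation}
where $\tr_2$ denotes the sum of the two smallest eigenvalues.

Each coordinate of $X_t$ has quadratic variation at most $t$. Hence $X_t$ converges in $\bR^3$ almost surely on $\{\zeta<\infty\}$. In particular, $N$ is stochastically complete if, for some starting point, $X_t$ is almost surely unbounded.

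\subsection{Weakly minimal sets}\label{Sect:Weak}

Let $U\subset\bR^3$ be open and let $Z$ be relatively closed in $U$. We call $Z$ \emph{weakly minimal} in $U$ if
\[
\tr_2\Hess f(p)\leq 0
\]
whenever $f$ is smooth near $p\in Z$ and $f|_Z$ has a local maximum at $p$. These are the $(2,0)$ sets of \cite{White}. When $U$ is not mentioned, it is $\bR^3$. A minimal surface which is properly immersed in $U$ has weakly minimal image.

We record three simple facts. First, a relatively open and closed subset of a weakly minimal set is weakly minimal.

Second, a decreasing intersection $Z=\bigcap_k Z_k$ of weakly minimal sets is weakly minimal. Indeed, after subtracting $|x-p|^4$ from $f$, we may assume that $p$ is the only maximum point of $f$ on $Z\cap D$, for a small closed ball $D$ about $p$. Maximum points of $f$ on $Z_k\cap D$ then converge to $p$, and the inequality passes to the limit.

Third, if $f|_Z$ has a local maximum at $p$ and $\nabla f(p)\neq0$, then
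\begin{equation}\label{Eqn:Barrier}
\tr_{\nabla f(p)^{\perp}}\Hess f(p)\leq0 .
\end{equation}
To see this, apply the definition to $e^{\lambda f}$, whose Hessian is a positive multiple of $\Hess f+\lambda\nabla f\otimes\nabla f$, and let $\lambda\to\infty$.

The next lemma is a local form of the weak maximum principle at infinity (compare \cite{PRS}).

\begin{Lemma}\label{Lem:Closure}
Let $X:N\to\bR^3$ be a stochastically complete minimal surface. Let $U\subset\bR^3$ be open, and let $N'$ be a union of components of $X^{-1}(U)$. Then the closure $Z$ of $X(N')$ in $U$ is weakly minimal in $U$.
\end{Lemma}

\begin{proof}
Suppose that $f|_Z$ has a local maximum at $p$, with $f(p)=0$ and $\tr_2\Hess f(p)>0$. After subtracting $|x-p|^4$, we can find a closed ball $D\subset U$ about $p$ and constants $c,\eta>0$ such that
\[
\tr_2\Hess f\geq 2c \text{ on } D,\qquad f\leq0 \text{ on } Z\cap D,\qquad f\leq-\eta \text{ on } Z\cap\partial D .
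\]
Start Brownian motion at a point of $N'$ for which $X_0$ is in the interior of $D$ and $f(X_0)>-\eta$. Let $\tau$ be the hitting time of $\partial D$ by $X_t$. Until time $\tau$ the motion remains in $N'$, so $X_t\in Z\cap D$. Since $\zeta=\infty$, Inequality \eqref{Eqn:Drift} gives
\[
0\geq\E[f(X_{t\wedge\tau})]\geq f(X_0)+c\,\E[t\wedge\tau]\qquad\text{for all } t .
\]
Thus $\tau<\infty$ almost surely. Letting $t\to\infty$ gives $-\eta\geq\E[f(X_\tau)]\geq f(X_0)$, which is a contradiction.
\end{proof}

\subsection{A strong maximum principle}

For a function $\vphi$ of two variables, let
\[
Q\vphi=\dv\frac{\nabla\vphi}{\sqrt{1+|\nabla\vphi|^2}} .
\]
If $f(x,x_3)=\vphi(x)-x_3$, then $\tr_{\nabla f^\perp}\Hess f=\sqrt{1+|\nabla\vphi|^2}\,Q\vphi$. The following is proved by Hopf's barrier argument.

\begin{Lemma}\label{Lem:Hopf}
Let $U=D\times I$, where $D\subset\bR^2$ is an open disc and $I$ is an open interval. Let $\vphi:D\to I$ be smooth with $Q\vphi\geq0$. Suppose that $Z$ is weakly minimal in $U$, lies in $\{x_3\geq\vphi(x)\}$, and meets the graph of $\vphi$. Then $Z$ contains the graph, and $Q\vphi=0$.
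\end{Lemma}

\begin{proof}
The set $C=\{x\in D:(x,\vphi(x))\in Z\}$ is non-empty and closed in $D$. Suppose that $C\neq D$. Then some closed disc in $D$, with center $x_0$ and radius $\rho$, meets $C$ in exactly one point $q$, which lies on its boundary. Let $D'\subset D$ be a closed disc about $q$ of radius less than $\rho/2$, and put
\[
h(x)=e^{-\lambda|x-x_0|^2}-e^{-\lambda\rho^2}.
\]
For large $\lambda$, the linearization of $Q$ at $\vphi$, applied to $h$, is positive on $D'$. Fix such a $\lambda$. Then $Q(\vphi+th)>0$ on $D'$ for all small $t>0$.

Choose $\eta>0$ so that $V=\{x\in D',\ \vphi(x)\leq x_3\leq\vphi(x)+\eta\}$ lies in $U$. Let $f=\vphi+th-x_3$, which vanishes at $(q,\vphi(q))\in Z$. For small $t$, we have $f<0$ on the top of $V$. We also have $f<0$ on the part of $Z\cap V$ over $\partial D'$. This is clear where $h<0$. Over the compact set $\partial D'\cap\{h\geq0\}$, which misses $C$, the set $Z\cap V$ stays a positive height above the graph, so it holds there for small $t$.

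It follows that a maximum point of $f$ on $Z\cap V$ is a local maximum point of $f|_Z$. Since $Q(\vphi+th)>0$, this contradicts \eqref{Eqn:Barrier}. Hence $C=D$. Applying \eqref{Eqn:Barrier} to $\vphi-x_3$ now gives $Q\vphi\leq0$.
\end{proof}

\subsection{Minimal discs}

Let $\bD$ be the open unit disc, $\bT$ its boundary, and $\sigma$ the uniform probability measure on $\bT$. For an open set $\Omega\subset\bR^3$, let $\sC(\Omega)$ be the class of conformal minimal immersions, defined on a neighborhood of $\cD$, which map $\cD$ into $\Omega$. We write $\sC=\sC(\bR^3)$, and $B_R$ for the open ball of radius $R$ about the origin.

The quadratic map $\pi(a,b)=(a^2-b^2,\,i(a^2+b^2),\,2ab)$ is a double covering from $\bC^2\setminus\{0\}$ onto the set of non-zero null vectors in $\bC^3$. Thus the members of $\sC$ are exactly the maps
\begin{equation}\label{Eqn:Spinor}
X(z)=X(0)+\re\int_0^z\pi(g(\eta))\,d\eta ,
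\end{equation}
where $g$ is a holomorphic map from a neighborhood of $\cD$ to $\bC^2\setminus\{0\}$. We call $g$ a spinor for $X$.

The next lemma is a form of the Riemann-Hilbert lemma of \cite{ADFL}. We include the proof, which follows their method.

\begin{Lemma}\label{Lem:RH}
Let $X\in\sC$. Let $h:\bT\times\cD\to\bC^2$ be continuous, and holomorphic on $\bD$ in its second variable. Put
\[
Y(\omega,\xi)=\re\int_0^\xi\pi(h(\omega,\eta))\,d\eta .
\]
Then for every $\delta>0$ and every sufficiently large odd $k$, there is $\tilde X\in\sC$ such that
\[
\bigl|\tilde X(r\omega)-X(r\omega)-Y(\omega,r^k\omega^k)\bigr|<\delta
\qquad\text{for all } r\in[0,1],\ \omega\in\bT .
\]
\end{Lemma}

\begin{proof}
By uniform approximation, we may assume that $h(\omega,\eta)$ is a polynomial in $\omega$, $\omega^{-1}$, and $\eta$, of degree at most $m$ in $\omega^{-1}$. Let $g$ be a spinor for $X$. For $k=2l+1$ with $l>m$, the map
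\[
g_k(z)=g(z)+\sqrt{k}\,z^l\,h(z,z^k)
\]
is holomorphic near $\cD$. Since $\pi$ is quadratic,
\[
\pi(g_k(z))=\pi(g(z))+kz^{k-1}\pi(h(z,z^k))+O\bigl(\sqrt k\,|z|^{l-m}\bigr)
\]
on $\cD$, with a constant independent of $k$. The integral of the error term along a radius is $O(k^{-1/2})$.

Write $\pi(h(z,\eta))=\sum c_{ab}z^a\eta^b$, a finite sum with $a\in\mathbb Z$ and $b\geq0$. The integral of the middle term from $0$ to $z=r\omega$ is
\[
\sum c_{ab}\,\frac{k}{a+k(b+1)}\,z^{a+k(b+1)},
\]
whereas
\[
Y(\omega,z^k)=\re\sum c_{ab}\,\frac{\omega^a z^{k(b+1)}}{b+1}.
\]
The difference of corresponding terms tends to zero uniformly on $\cD$ as $k\to\infty$. Indeed, for any $r_0<1$ both terms tend to zero uniformly on $\{r\leq r_0\}$, while $r^a$ is close to $1$ on $\{r\geq r_0\}$ if $r_0$ is close to $1$.

So for large $k$, Formula \eqref{Eqn:Spinor} with $g_k$ in place of $g$ gives the required estimate. The image of $g_k$ has measure zero in $\bC^2$. We can therefore remove any zeros of $g_k$ by adding an arbitrarily small constant vector.
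\end{proof}

Geodesic completeness will come from \cite[Theorem 1.1]{ADFL}. For the disc, that theorem says in particular that every $X\in\sC$ is a uniform limit on $\cD$ of continuous maps $\cD\to\bR^3$ whose restrictions to $\bD$ are complete conformal minimal immersions. Composing such a map with $z\mapsto\rho z$, for $\rho<1$ close to $1$, gives the following.

\begin{Lemma}\label{Lem:Long}
For every $\lambda>0$, each $X\in\sC$ is a uniform limit on $\cD$ of members of $\sC$ for which the induced distance from $0$ to $\bT$ exceeds $\lambda$.
\end{Lemma}

\section{Existence of stochastically complete minimal discs}

\subsection{A general criterion}

We say that an open set $\Omega\subset\bR^3$ satisfies the \emph{disc condition} if, for every $R>0$, there is $c>0$ with the following property. For each $p\in\Omega\cap B_R$ there is $Y\in\sC(B_1)$ with
\begin{equation}\label{Eqn:Disc}
Y(0)=0,\qquad p+Y(\cD)\subset\Omega,\qquad \int_\bT|Y|^2\,d\sigma\geq c .
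\end{equation}
The integral is twice the mean exit time of Brownian motion from the disc $Y$. The point of the condition is that $c$ does not degenerate as $p$ approaches $\partial\Omega$.

\begin{THM}\label{THM:Exist}
Let $\Omega$ be a non-empty open set satisfying the disc condition. Then there is a complete, stochastically complete, conformal minimal immersion $X:\bD\to\Omega$. Moreover, every member of $\sC(\Omega)$ is a locally uniform limit on $\bD$ of such immersions.
\end{THM}

We first show that most of the boundary of a disc can be moved far away.

\begin{Lemma}\label{Lem:Push}
Let $\Omega$ satisfy the disc condition. Let $X_0\in\sC(\Omega)$, $\rho\in(0,1)$, and $\eps,R>0$. Then there is $X\in\sC(\Omega)$ such that
\[
\max_{|z|\leq\rho}|X-X_0|<\eps
\qquad\text{and}\qquad
\sigma\{\omega\in\bT:|X(\omega)|<R\}<\eps .
\]
\end{Lemma}

\begin{proof}
Increasing $R$, we may assume that $X_0(\cD)\subset B_R$. Let $c$ be as in \eqref{Eqn:Disc}, and put $\Omega'=\Omega\cap B_{R+1}$. Consider
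\[
\mathcal A=\Bigl\{X\in\sC(\Omega'):\max_{|z|\leq\rho}|X-X_0|<\eps\Bigr\},
\qquad I(X)=\int_\bT|X|^2\,d\sigma .
\]
The class $\mathcal A$ contains $X_0$, and $I\leq(R+1)^2$ on it. Choose $X\in\mathcal A$ with
\begin{equation}\label{Eqn:NearMax}
I(X)>\sup_{\mathcal A}I-c\eps/2 .
\end{equation}
We claim that the open set $J=\{\omega\in\bT:|X(\omega)|<R\}$ has measure less than $\eps$.

Suppose not. For each $\omega_0\in J$, take a disc $Y$ as in \eqref{Eqn:Disc} with $p=X(\omega_0)$. Then $X(\omega)+Y(\cD)\subset\Omega'$ for all $\omega$ near $\omega_0$. We can therefore find finitely many disjoint closed arcs $J_i\subset J$, of total measure greater than $\eps/2$, and discs $Y_i\in\sC$ such that
\[
Y_i(0)=0,\qquad \int_\bT|Y_i|^2\,d\sigma\geq c,\qquad X(J_i)+Y_i(\cD)\subset\Omega' .
\]
Choose continuous functions $\chi_i:\bT\to[0,1]$, supported in $J_i$, so that the sets $\{\chi_i=1\}$ still have total measure greater than $\eps/2$. Let $h_i$ be a spinor for $Y_i$, and set
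\[
h(\omega,\eta)=\sum_i\sqrt{\chi_i(\omega)}\;h_i(\chi_i(\omega)\eta).
\]
The corresponding map in Lemma \ref{Lem:RH} is $Y(\omega,\xi)=\sum_iY_i(\chi_i(\omega)\xi)$. The points $X(\omega)+Y(\omega,\xi)$, for $(\omega,\xi)\in\bT\times\cD$, form a compact subset of $\Omega'$.

Apply Lemma \ref{Lem:RH} with $\delta_n\to0$ and $k_n\to\infty$, obtaining $\tilde X_n\in\sC$. If $r_0\in(\rho,1)$ is close enough to $1$, then the points $X(r\omega)+Y(\omega,\xi)$ with $r_0\leq r\leq1$ also form a compact subset of $\Omega'$. On $\{r\leq r_0\}$, the term $Y(\omega,r^{k_n}\omega^{k_n})$ tends to zero uniformly, so $\tilde X_n\to X$ there. Hence $\tilde X_n\in\mathcal A$ for large $n$.

For continuous $\Phi$ on $\bT^2$, we have $\int\Phi(\omega,\omega^k)\,d\sigma\to\iint\Phi\,d\sigma\,d\sigma$ as $k\to\infty$, as one checks on trigonometric polynomials. Since $Y(\omega,\cdot)$ has mean zero on $\bT$, it follows that
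\[
\lim_{n\to\infty}I(\tilde X_n)=I(X)+\iint|Y(\omega,\xi)|^2\,d\sigma(\xi)\,d\sigma(\omega)\geq I(X)+c\eps/2 .
\]
This contradicts \eqref{Eqn:NearMax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Exist}]
Fix $X_0\in\sC(\Omega)$, $\rho_0\in(0,1)$, and $\eps_0>0$. We construct $X_j\in\sC(\Omega)$, radii $r_j<\rho_j<1$, and numbers $\eps_j>0$ by induction.

By Lemma \ref{Lem:Push}, there is $X'\in\sC(\Omega)$ within $\eps_{j-1}/2$ of $X_{j-1}$ on $\{|z|\leq\rho_{j-1}\}$, with $\sigma\{|X'|<j+1\}<1/j$. By Lemma \ref{Lem:Long}, there is $X_j\in\sC(\Omega)$ within $\min(\eps_{j-1},1)/2$ of $X'$ on $\cD$, for which the distance from $0$ to $\bT$ exceeds $j$. Choose $r_j>\max(\rho_{j-1},1-1/j)$ so close to $1$ that $X=X_j$ has the following properties:
\begin{enumerate}
\item[(a$_j$)] $X$ immerses $\{|z|\leq r_j\}$ into $\Omega$;
\item[(b$_j$)] the induced distance from $0$ to $\{|z|=r_j\}$ exceeds $j$;
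\item[(c$_j$)] $\sigma\{\omega:|X(r_j\omega)|>j\}>1-1/j$.
\end{enumerate}
Pick $\rho_j\in(r_j,1)$. By the interior gradient estimate, there is $\eps_j\in(0,\eps_{j-1}/2)$ such that these three properties hold for every harmonic map within $2\eps_j$ of $X_j$ on $\{|z|\leq\rho_j\}$.

The maps $X_j$ converge locally uniformly to a weakly conformal harmonic map $X:\bD\to\bR^3$, and $|X-X_j|<2\eps_j$ on $\{|z|\leq\rho_j\}$ for all $j\geq0$. Thus $X$ has all of the listed properties. By (a$_j$), it is a conformal minimal immersion into $\Omega$. By (b$_j$), it is complete.

Brownian motion for the induced metric, started at $0$, is a time change of planar Brownian motion in $\bD$. It therefore first meets $\{|z|=r_j\}$ at a uniformly distributed point. By (c$_j$), its image leaves $B_j$ with probability greater than $1-1/j$. So its image is almost surely unbounded, and $X$ is stochastically complete by Section \ref{Sect:BM}. The approximation statement follows because $\rho_0$ and $\eps_0$ were arbitrary.
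\end{proof}

\subsection{One side of an embedded surface}

\begin{proof}[Proof of Corollary \ref{Cor:Side}]
The set $\Omega=\{p\in W:\dist(p,M)<\eps\}$ is open and non-empty. We check the disc condition.

Fix $R$. Since $M$ is properly embedded, $M\cap\overline B_{R+\eps}$ is compact. So there is $\rho\in(0,1)$ such that the following holds at each point $q$ of this set. In orthonormal coordinates centered at $q$ with $T_qM$ horizontal, the intersection of $M$ with the cylinder
\[
C_q=\{|x|<4\rho,\ |x_3|<4\rho\}
\]
is the graph of a function $\vphi$ on $\{|x|<4\rho\}$, with $\vphi(0)=0$ and $|\nabla\vphi|\leq1$. Let $D_q$ be the part of this graph over $\{|x|<\rho/2\}$. It lies in the open ball of radius $\rho$ about $q$.

Now let $p\in\Omega\cap B_R$. Let $q$ be a nearest point of $M$, and let $\delta=|p-q|\in(0,\eps)$. The vector $p-q$ is vertical in the above coordinates. We claim that
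\[
D_q+(p-q)\subset\Omega .
\]
If $\delta\leq\rho$, this set lies in $C_q$ and is a non-trivial vertical translate of part of the graph, so it misses $M$. If $\delta>\rho$, it lies in the ball of radius $\rho$ about $p$, which misses $M$. In either case it is connected and contains $p$, so it lies in $W$. Each of its points is within $\delta$ of $M$, which proves the claim.

Parametrize $D_q$ conformally by $\bD$, with $0$ corresponding to $q$. This is possible because $D_q$ is a Jordan domain in a larger disc. Restrict to a closed concentric disc so large that its boundary is mapped outside the part of the graph over $\{|x|\leq\rho/4\}$. After rescaling the parameter and subtracting $q$, we get $Y\in\sC(B_1)$ satisfying \eqref{Eqn:Disc} with $c=\rho^2/16$. Theorem \ref{THM:Exist} now applies.
\end{proof}

\section{The closure of a stochastically complete surface}

By Lemma \ref{Lem:Closure}, the closure of a stochastically complete minimal surface is weakly minimal. We now examine which minimal surfaces such a set can avoid.

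\subsection{The distance function}

The proof of the next lemma compares motions in two planes, as in the coupling of \cite{NeelJFA}. Its first assertion extends an inequality of \cite{CM} to weakly minimal sets.

\begin{Lemma}\label{Lem:Distance}
Let $Z$ be a non-empty weakly minimal set, and let $F:M\to\bR^3\setminus Z$ be a minimal surface. Put $d=\dist(F,Z)$. Then $\sqrt d$ is superharmonic on $M$. If $M$ is recurrent, then $d$ is constant and $M$ is flat.
\end{Lemma}

\begin{proof}
Let $\psi$ be smooth near $x\in M$, with $\psi\leq d$ and $\psi(x)=d(x)$. Let $z_0\in Z$ be nearest to $F(x)$, and put $e=(F(x)-z_0)/d(x)$. Since $\psi-|F-z_0|$ has a maximum at $x$, the gradient $\nabla\psi(x)$ is the tangential part of $e$.

Let $A:\bR^3\to T_xM$ be linear with $Ae=0$. For $z$ near $z_0$, define
\[
y(z)=\exp_x\bigl(A(z-z_0)\bigr),\qquad f(z)=\psi(y(z))-|F(y(z))-z| .
\]
Then $f\leq0$ on $Z$ near $z_0$, while $f(z_0)=0$ and $\nabla f(z_0)=e$. Let $\Pi$ be the projection onto $e^\perp$, and let $v_1,v_2$ be an orthonormal basis of $e^\perp$. Inequality \eqref{Eqn:Barrier} reads
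\begin{equation}\label{Eqn:TwoPoint}
\sum_{i=1}^2\Bigl(\Hess\psi(Av_i,Av_i)-\ip{e}{\II(Av_i,Av_i)}\Bigr)
\leq\frac1{d(x)}\sum_{i=1}^2|\Pi Av_i-v_i|^2 ,
\end{equation}
where $\II$ is the second fundamental form of $M$.

Let $\theta\in[0,\pi/2]$ be the angle between $T_xM$ and $e^\perp$, so that $|\nabla\psi(x)|=\sin\theta$. We can choose the $v_i$, and an orthonormal basis $w_1,w_2$ of $T_xM$, so that $w_1=v_1$ and $\Pi w_2=(\cos\theta)v_2$. Take $Av_i=w_i/\mu$ with $\mu=(1+\cos\theta)/2$. The terms involving $\II$ cancel by minimality, and \eqref{Eqn:TwoPoint} gives, at $x$,
\[
\Delta\psi\leq\frac{(1-\mu)^2+(\cos\theta-\mu)^2}{d}
=\frac{(1-\cos\theta)^2}{2d}\leq\frac{|\nabla\psi|^2}{2\psi}.
\]
This says that $\Delta\sqrt\psi\leq0$ at $x$. Hence the continuous function $\sqrt d$ is superharmonic in the viscosity sense, and therefore superharmonic.

If $M$ is recurrent, positive superharmonic functions are constant. We may then take $\psi=d$ at any point, and $e$ is normal to $M$. Let $v_1,v_2$ be principal directions, with $\ip{e}{\II(v_1,v_1)}=\kappa=-\ip{e}{\II(v_2,v_2)}$. Taking $Av_1=(1+t)v_1$ and $Av_2=v_2$ in \eqref{Eqn:TwoPoint} gives
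\[
-\kappa(2t+t^2)\leq t^2/d\qquad\text{for all } t\in\bR .
\]
Thus $\kappa=0$.
\end{proof}

\subsection{Disjoint weakly minimal sets}

As in \cite{HM}, we next place a stable minimal surface between two disjoint sets. Since our sets have no regularity, we use a prescribed mean curvature problem instead of an obstacle problem.

We need two standard facts. First, let $g$ be smooth, and let $E\subset\bR^3$ be a bounded minimizer of $\Per(E)-\int_Eg$. Then, up to a null set, $E$ is an open set with smooth boundary, and the outer unit normal $\nu$ satisfies $\dv_{\partial E}\nu=g$ (see \cite[Part III]{Maggi}, together with Schauder theory). Second, on a two-sided stable minimal surface in $\bR^3$, we have $|\II|\leq C/s$ at points of intrinsic distance at least $s$ from the boundary, where $C$ is universal \cite{Schoen}.

\begin{Lemma}\label{Lem:Plane}
Let $Z_1$ and $Z_2$ be disjoint, non-empty, weakly minimal sets. Then every path-connected subset of $Z_2$ lies in a closed half-space.
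\end{Lemma}

\begin{proof}
Let $d_i=\dist(\cdot,Z_i)$. Fix $p_i\in Z_i$, and let $R>4\max(|p_1|,|p_2|)$. Choose $\delta>0$ with $d_1+d_2>10\delta$ on $\overline B_{R+3}$. For $i=1,2$, put
\[
\begin{split}
U_i&=\{d_i<2\delta,\ |x|<R+3\}\cup\{d_i<4\delta,\ R<|x|<R+3\},\\
K_i&=\{d_i=0,\ |x|\leq R+2\}\cup\{d_i\leq3\delta,\ |x|=R+2\}.
\end{split}
\]
The open sets $U_1$ and $U_2$ have disjoint closures, and $K_i$ is a compact subset of $U_i$. Choose $\eta>0$ so that the closed $\eta$-neighborhood of $K_i$ lies in $U_i$. Let $g$ be a smooth function which is positive on $U_1$, negative on $U_2$, and zero elsewhere. Multiplying by a constant, we arrange that $|g|>3/\eta$ on these two neighborhoods.

Minimize $\Per(E)-\int_Eg$ over sets of finite volume. Intersecting $E$ with $B_{R+3}$ does not increase this quantity, so a bounded minimizer $E$ exists by compactness. We take $E$ to be open with smooth boundary $S$.

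Let $D$ be a ball of radius $\eta$. The isoperimetric inequality gives $\Per(G)\geq(3/\eta)|G|$ for $G\subset D$, with equality for $G=D$. By submodularity of perimeter,
\[
\Per(E\cup D)\leq\Per(E)+\frac3\eta|D\setminus E|,
\qquad
\Per(E\setminus D)\leq\Per(E)+\frac3\eta|D\cap E| .
\]
Minimality therefore forces $|D\setminus E|=0$ if $D$ is centered on $K_1$, and $|D\cap E|=0$ if $D$ is centered on $K_2$. Thus $K_1\subset E$ and $K_2\cap\overline E=\emptyset$. In particular, $S$ meets the segment from $p_1$ to $p_2$ at some point $x_R$.

We claim that $d_1\geq2\delta$ on $S\cap\overline B_{R+2}$. Otherwise, let $x$ minimize $d_1$ on this set. Since $x\notin K_1$, we have $0<d_1(x)<2\delta$ and $|x|<R+2$. Hence $g(x)>0$. Let $y\in Z_1$ be nearest to $x$. Along the segment from $x$ to $y$, the function $d_1$ is strictly less than $d_1(x)$ except at $x$. So, after leaving $x$, the segment does not meet $S$ as long as it stays in $\overline B_{R+2}$. It reaches $K_1$, either at $y$ or on $\partial B_{R+2}$. Therefore its initial part, apart from $x$, lies in $E$.

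Fix a small $t_0>0$, so that $x+t_0(y-x)\in E$. If $z\in Z_1$ is close to $y$, the points $z+(1-t)(x-y)$ with $0<t\leq t_0$ lie in $B_{R+2}$ and have $d_1<d_1(x)$. They therefore miss $S$. The one with $t=t_0$ lies in $E$, so all of them do. It follows that, near $x$, the translate $Z_1+(x-y)$ lies in $\overline E$.

Let $f$ be the signed distance to $S$, negative in $E$. Its restriction to this translate has a local maximum at $x$. But $\tr_{T_xS}\Hess f=g(x)>0$, contrary to \eqref{Eqn:Barrier}. This proves the claim. Exchanging $E$ with its exterior shows in the same way that $d_2\geq2\delta$ on $S\cap\overline B_{R+2}$.

Consequently $S\cap B_R$ misses $Z_2$, and $g=0$ on it. Since $g$ does not change sign near any point, $\nabla g=0$ wherever $g=0$. So the term $\int_Eg$ contributes to neither the first nor the second variation in $B_R$. Hence $S\cap B_R$ is a two-sided stable minimal surface, and $|\II|\leq 2C/R$ on $S\cap B_{R/2}$.

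Thus $S$ contains a graph over a disc in $T_{x_R}S$, centered at $x_R$, of radius comparable to $R$ and with second derivatives $O(1/R)$. Along a sequence $R\to\infty$, these graphs converge locally uniformly to a plane. A path with endpoints strictly on opposite sides of this plane meets the graphs for large $R$, so it cannot lie in $Z_2$.
\end{proof}

\subsection{Accumulation and self-crossings}

\begin{THM}\label{THM:Closure}
Let $F:M\to\bR^3$ be a non-flat minimal surface which is properly immersed, or recurrent, or complete with bounded curvature. Let $X:N\to\bR^3$ be a stochastically complete minimal surface with $X(N)\cap F(M)=\emptyset$. Then $F(M)$ is contained in the closure of $X(N)$, and $M$ does not cross itself.
\end{THM}

\begin{proof}
Let $Z$ be the closure of $X(N)$, which is weakly minimal. We first show that $Z$ meets $F(M)$. Suppose it does not.

If $M$ is recurrent, this contradicts Lemma \ref{Lem:Distance}. If $M$ is properly immersed, then $F(M)$ lies in a half-space by Lemma \ref{Lem:Plane}. But a properly immersed minimal surface in a half-space is flat \cite{HM}.

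Now let $M$ be complete with bounded curvature. The closure of $F(M)$ is weakly minimal by Lemma \ref{Lem:Closure}. If it misses $Z$, then $F(M)$ again lies in a half-space, and so $M$ is flat by Xavier's theorem \cite{Xavier}. Hence there are $x_i\in M$ with $F(x_i)\to p\in Z$. By the curvature bound, a subsequence of the universal covers of $M$, based at the $x_i$, converges smoothly on compact sets. The limit is a complete minimal surface $G:L\to\bR^3$ of bounded curvature passing through $p$.

The set $G^{-1}(Z)$ is closed and non-empty, and we claim that it is open. Let $q\in G^{-1}(Z)$. In a small cylinder $U$ about $G(q)$, the sheet of $L$ through $q$ is the graph of a function $\vphi$. It is a uniform limit of graphs of functions $\vphi_i$, and these graphs lie in $F(M)$ and so miss $Z$. After passing to a subsequence, and reflecting if necessary, $G(q)$ lies above all of them. Let $Z_k$ be the part of $Z\cap U$ above the graphs of $\vphi_1,\ldots,\vphi_k$. It is open and closed in $Z\cap U$. By Section \ref{Sect:Weak}, the set $\bigcap_kZ_k$ is weakly minimal in $U$. It contains $G(q)$ and lies in $\{x_3\geq\vphi\}$, so it contains the graph of $\vphi$ by Lemma \ref{Lem:Hopf}. This proves the claim.

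Thus $G(L)\subset Z$, and so $G(L)$ misses $F(M)$. But disjoint complete minimal surfaces of bounded curvature are flat \cite{BJO,Rosenberg}. We conclude that $Z$ meets $F(M)$ in all three cases.

Next, let $x,x'\in M$, not necessarily distinct, satisfy $F(x)=F(x')=p\in Z$. In a small ball $U$ about $p$, the sheets $D$ and $D'$ through $x$ and $x'$ are the zero sets of smooth functions $u$ and $u'$ with non-vanishing gradients. The functions $u\circ X$ and $u'\circ X$ have no zeros on $X^{-1}(U)$. Their signs therefore divide $X^{-1}(U)$ into at most four unions of components. For one of these, the closure $Z'$ in $U$ of its image contains $p$.

By Lemma \ref{Lem:Closure}, $Z'$ is weakly minimal in $U$. It lies weakly on one side of $D$, and weakly on one side of $D'$. By Lemma \ref{Lem:Hopf}, $Z'$ contains a neighborhood of $p$ in $D$. In particular, the non-empty closed set $F^{-1}(Z)$ is open, so $F(M)\subset Z$.

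The preceding two paragraphs therefore apply to any $x,x'$ with the same image. Since $D\subset Z'$ near $p$, the sheet $D$ lies weakly on one side of $D'$ there. Applying Lemma \ref{Lem:Hopf} to the weakly minimal set $D$ shows that $D$ and $D'$ agree near $p$. Hence $M$ does not cross itself.
\end{proof}

In particular, when $M$ is connected and non-flat, the discs of Corollary \ref{Cor:Side} accumulate at every point of $M$ without meeting it.

\subsection{Geometric consequences}

\begin{proof}[Proof of Corollary \ref{Cor:Cross}]
A minimal surface which crosses itself is not flat. So in either part, if $M$ crosses itself, then it meets every stochastically complete minimal surface by Theorem \ref{THM:Closure}.

For the converse in the first part, suppose that $M$ does not cross itself. If $M$ is properly immersed, then near each point its image is a union of finitely many sheets through that point, and these coincide. So the image is a properly embedded minimal surface.

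If $M$ is complete with bounded curvature, identify points with the same image. Because the corresponding sheets coincide, the quotient is a surface, and the quotient map is a local isometry. The quotient is thus a complete, injectively immersed minimal surface of bounded curvature. Such a surface is properly embedded, by a theorem of Meeks and Rosenberg \cite{MR}.

In both cases, Corollary \ref{Cor:Side} gives a stochastically complete minimal surface which misses $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Domain}]
If $\partial\Omega$ is minimal, apply Corollary \ref{Cor:Side} with $M=\partial\Omega$ and $W=\Omega$.

Conversely, suppose that $\Omega$ contains a stochastically complete minimal surface, with closure $Z$. Let $S$ be a component of $\partial\Omega$. If $Z$ meets $S$, then Lemma \ref{Lem:Hopf} shows that $Z\cap S$ is open in $S$ and that $S$ is minimal along it. So $S$ is minimal.

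Suppose instead that $Z$ misses $S$. The surface $S$ divides $\bR^3$ into two components. Let $V$ be the closure of the one not containing $\Omega$, so that $V\cap Z=\emptyset$. We check that $V$ is weakly minimal. At an interior point there is nothing to prove. If $f|_V$ has a local maximum at a point of $S$, then $\nabla f$ is there a non-negative multiple of the normal pointing into $\Omega$. Writing $H$ for the mean curvature vector of $S$, we get
\[
\tr_2\Hess f\leq\tr_{TS}\Hess f=\Delta_Sf-\ip{H}{\nabla f}\leq0 .
\]

By Lemma \ref{Lem:Plane}, we can choose coordinates in which $\inf_Vx_3=0$. Let $P=\{x_3=0\}$. If $P$ missed $V$, then $\dist(\cdot,V)$ would be a positive constant on $P$ by Lemma \ref{Lem:Distance}, contradicting $\inf_Vx_3=0$. So $P$ meets $V$, and Lemma \ref{Lem:Hopf} gives $P\subset V$. Since $V$ lies on one side of $P$, we have $P\subset\partial V=S$. Thus $S=P$, which is minimal.
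\end{proof}

\end{document}
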